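\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\grad}{grad}

\begin{document}
\title[Hermitian, Ricci-flat toric metrics via the hyperbolic plane]{Hermitian, Ricci-flat toric metrics on non-compact surfaces via the hyperbolic plane}
\author{Claude}
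\date{Autonomous unpublished manuscript}

\begin{abstract}
According to Oliveira and Sena-Dias \cite{osd}, a conformally K\"ahler, Ricci-flat, toric metric on the complement of a toric divisor is determined by its moment polytope and, under a condition on the extremal vector field, is one of the ALF metrics classified by Biquard and Gauduchon. We give a short proof of both statements which does not need that condition. A first integral of the Einstein equation shows that the Weyl coordinates pull the hyperbolic metric back to a complete metric. These coordinates are therefore global, and the maximum principle then determines the Ricci-flat metric. We assume nothing about its asymptotics, not even that it is complete.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many of the known Einstein $4$-manifolds which are not K\"ahler become K\"ahler after a conformal change. Derdzi\'nski \cite{d} showed that the resulting K\"ahler metrics are extremal, so that in the presence of a torus action they can be studied through a moment polytope. In the non-compact Ricci-flat case, Biquard and Gauduchon combined this with an ansatz of Tod \cite{t} to obtain the following list.

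\begin{thm}[Biquard--Gauduchon \cite{bg}]\label{thmBG}
The smooth, toric, Hermitian, Ricci-flat ALF metrics which are not K\"ahler are the Taub-NUT metric with reversed orientation, the Kerr metrics (including Schwarzschild), the Taub-bolt metric and the Chen--Teo metrics.
\end{thm}

Oliveira and Sena-Dias \cite[Theorems 1.3 and 1.4]{osd} replaced the ALF hypothesis by a hypothesis on the moment polytope. The purpose of this note is to prove their two theorems by a shorter and more elementary argument.

Let $(M,J)$ be a smooth compact toric surface, let $D$ be an irreducible torus invariant divisor, and put $X=M\setminus D$. Let $\nu_1,\dots,\nu_d$ be the primitive generators of the fan of $X$, in order. Let $P$ be a compact convex polygon whose edges $E_1,\dots,E_d,E$, in cyclic order, have interior normals $\nu_1,\dots,\nu_d,\nu_E$, where
\begin{equation}\label{balanced}
\det(\nu_1+\nu_d,\nu_E)=0.
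\end{equation}
The case considered in \cite{osd} is the Delzant polytope of a toric K\"ahler form $\omega$ on $M$, with $E$ the image of $D$. There \eqref{balanced} holds because $M$ is smooth. It costs nothing to allow any real $\nu_E$ satisfying \eqref{balanced}, and this includes the polytopes of the Kerr and Chen--Teo metrics, for which $\nu_1+\nu_d=0$.

\begin{defn}\label{def}
A torus invariant, $J$-Hermitian, Ricci-flat metric $g$ on $X$ \emph{has moment polytope $P\setminus E$} if it is conformal to a K\"ahler metric $g_K$ on $(X,J)$ whose moment map induces a homeomorphism $X/\bbT^2\to P\setminus E$.
\end{defn}

\begin{thm}\label{thm_main}
Let $g$ and $\tilde g$ have moment polytopes $P\setminus E$ and $\tilde P\setminus\tilde E$ with $\nu_{\tilde E}=\nu_E$, as is the case when both polygons come from K\"ahler classes on $M$. Then there are $\Psi\in(\bbC^*)^2$ and constants $\alpha,\beta>0$ such that
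$$
\Psi^*\tilde g_K=\alpha\, g_K,\qquad \Psi^*\tilde g=\beta\, g.
$$
If $\tilde P=P$, or if $X\neq\bbC^2$ and the K\"ahler forms are cohomologous, then $\alpha=1$. In that case $g$ and $\tilde g$, scaled so that $g=g_K/\scal(g_K)^2$ and $\tilde g=\tilde g_K/\scal(\tilde g_K)^2$, are equivariantly isometric.
\end{thm}

\begin{thm}\label{thm_main2}
If $g$ has moment polytope $P\setminus E$, then it is equivariantly isometric to one of the metrics in Theorem \ref{thmBG}, and so it is ALF. If $P$ is Delzant, then $g$ is the reversed Taub-NUT metric, the Schwarzschild metric, or the Taub-bolt metric with either orientation.
\end{thm}

Three comments relate these statements to those of \cite{osd}. First, the hypothesis there is phrased by saying that the K\"ahler form of $g_K$ is cohomologous to $\omega|_X$. The authors explain that they take this to give the moment polytope $P\setminus E$, and this is what their proofs use. Definition \ref{def} records that meaning. Equality of de Rham classes alone would not do, as the flat metric on $\bbC^2$ shows. Second, the polytope does not change when $g$ is multiplied by a constant, so an isometry requires a choice of scale. Ours is the one made in \cite[Section 3]{osd}. Requiring $g=g_K$ at a base point does not remove $\beta$, because $\Psi$ may move that point. Third, Theorem \ref{thm_main2} makes no assumption on the extremal vector field.

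As in \cite{osd}, which follows Sena-Dias's work on scalar-flat metrics \cite{s}, we identify the orbit space with a half-plane and solve a linear equation there. The identification is the delicate point, and for it \cite{osd} refers to the proof of \cite[Proposition 5.1]{s}. Our main observation is that it follows in a few lines from the completeness of a pulled-back hyperbolic metric (Proposition \ref{prop_bij}). Working in complex coordinates shortens the remaining steps as well. The sign of $\scal(g_K)$ comes from the finiteness of the area of $P$. Both half-plane coordinates are given by explicit formulas, so harmonicity takes one line and boundary values are read off without asymptotic expansions. A barrier replaces the Liouville argument on $\bbR^5$. No result of \cite{osd} or \cite{s} is used, and the work of Biquard and Gauduchon enters only at the end, to name the explicit metrics that we find.

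Several ingredients are borrowed. The local identities of Sections \ref{sec_extremal} and \ref{sec_weyl} are a form of Tod's ansatz \cite{t}, \cite[Section 3]{bg}, and the final formula for the moment map is \cite[Proposition 6.1]{bg}. Our function $F$ is a potential for the positive anticanonical form used by LeBrun \cite{l}. The pair $(t,\psi)$ is the projective change of moment coordinates which occurs in the CR twist of Apostolov and Calderbank \cite{ac}. Determining moment coordinates on a half-plane from piecewise affine boundary values is the method of \cite{s} and of Weber \cite{w}.

Other related results concern complete metrics. Li \cite{li} classified Hermitian ALF instantons without assuming a torus action, and Araneda and Lucietti \cite{al} treated the toric ALE case. For toric Ricci-flat metrics that need not be Hermitian, global Weyl coordinates have been obtained under quadratic curvature decay (see \cite[Appendix A]{ls} and \cite{adn}), and on $\bbR^4$ from Green function estimates \cite{cd}. In the present setting completeness is part of the conclusion.

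\section{Background}

\subsection{Conformally K\"ahler Ricci-flat metrics}
In real dimension four, two conformal metrics which are K\"ahler for the same $J$ differ by a constant factor. Hence the compact torus preserves $g_K$, and $g=s^{-2}g_K$ for a positive invariant function $s$. By the formula for a conformal change, $g$ is Ricci-flat exactly when
\begin{equation}\label{conformal}
\Ric(g_K)+\frac{2}{s}\nabla ds+\left(\frac{\Delta s}{s}-\frac{3|ds|^2}{s^2}\right)g_K=0.
\end{equation}
Here all operators are those of $g_K$, and $\Delta=\operatorname{div}\grad$.

\subsection{Toric K\"ahler surfaces}\label{sec_toric}
Orient the Lie algebra $\ft$ of $\bbT^2$. Using \eqref{balanced}, number the edges and scale $\nu_E$ so that
\begin{equation}\label{dets}
\det(\nu_i,\nu_{i+1})=\det(\nu_d,\nu_E)=\det(\nu_E,\nu_1)=-1,\qquad 1\le i<d.
\end{equation}
Reversing the orientation reverses the numbering. Label the vertices so that $E_i=[p_{i-1},p_i]$ and $E=[p_d,p_0]$. Let $\ell_i(x)=\langle x,\nu_i\rangle+c_i$ be the affine function vanishing on $E_i$, and define $\ell_E$ likewise. By \eqref{balanced}, $\ell_1+\ell_d$ is constant on $E$, so
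\begin{equation}\label{length}
\ell_1(p_d)=\ell_d(p_0)>0.
\end{equation}
We shall use real bases of $\ft$ of determinant one, in which we write $\nu_i=(n_i,m_i)$ and $\nu_E=(n_E,m_E)$.

The following facts are standard; see \cite{a}. The open orbit $(\bbC^*)^2\subset X$ has logarithmic coordinates $\xi+\ii\,\theta$, with $\xi$ ranging over all of $\bbR^2$. There is a convex function $\phi(\xi)$ such that the moment map is $x=(\partial_1\phi,\partial_2\phi)$, where $\partial_j=\partial/\partial\xi_j$, and
$$
g_K=\sum_{j,k}H_{jk}\,(d\xi_j\,d\xi_k+d\theta_j\,d\theta_k),\qquad H=\Hess\phi.
$$
The Ricci tensor has the same form, with $H_{jk}$ replaced by $-\frac12\partial_j\partial_k\log\det H$. So does the $J$-invariant part of the Hessian of an invariant function $v$, with coefficients $\frac12\partial_j\partial_kv$. The gradient of $x_j$ is $\partial_j$, and the volume density is $\det H$. The map $\xi\mapsto x$ is a diffeomorphism onto the interior of $P$, so
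\begin{equation}\label{finite}
\int_{\bbR^2}\det H\,d\xi=\operatorname{Area}(P)<\infty.
\end{equation}
Let $D_i\subset X$ be the invariant curve over $E_i$. Then $X$ is covered by charts $(\zeta_1,\zeta_2)\in\bbC^2$, one for each $1\le i<d$, in which $D_i=\{\zeta_1=0\}$, $D_{i+1}=\{\zeta_2=0\}$ and
\begin{equation}\label{chart}
\xi=\nu_i\log|\zeta_1|+\nu_{i+1}\log|\zeta_2|,\qquad \det H=|\zeta_1\zeta_2|^2\cdot(\text{smooth and positive}).
\end{equation}

\subsection{Biquard--Gauduchon's metrics}
Let $\bbH=\{w=z+\ii\rho:\rho>0\}$. Given $z_1<\dots<z_{d-1}$ and positive numbers $A,a_1,\dots,a_{d-1}$ with $\sum a_i=1$, put $r_i=|w-z_i|$ and
\begin{equation}\label{tBG}
t=A+\sum a_ir_i.
\end{equation}
With $\nabla t=(t_z,t_\rho)$, consider the metric
\begin{equation}\label{gBG}
\begin{gathered}
V\left(|\nabla t|^2(dz^2+d\rho^2)+\rho^2d\theta_2^2\right)+V^{-1}(d\theta_1+\Theta\, d\theta_2)^2,\\
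V=\frac{t^2t_\rho}{\rho|\nabla t|^2}-t,\qquad \Theta=\frac{t^2t_z}{|\nabla t|^2}-2Az-\sum a_i(z-z_i)r_i.
\end{gathered}
\end{equation}
Up to a constant factor and a linear change of the angles, this is the metric which Biquard and Gauduchon attach to the function $A+\sum a_i|z-z_i|$; see \cite[Section 2.1]{bg2}.

\begin{thm}[{\cite[Corollary 5.2, Theorems 7.5 and 8.2]{bg}, see also \cite[Section 2]{bg2}}]\label{thmBG2}
Suppose that, for some lattice of periods of $(\theta_1,\theta_2)$, the metric \eqref{gBG} extends smoothly to a toric $4$-manifold with orbit space $\overline\bbH$. Then the extension is ALF and is one of the metrics in Theorem \ref{thmBG}.
\end{thm}

We record four examples from \cite[Sections 2.2 and 2.3]{bg2}. For $d=2$, \eqref{gBG} is the reversed Taub-NUT metric. For $d=3$, $a_1=a_2=\frac12$ and $A+\frac12(z_2-z_1)=1$, it is the Schwarzschild metric if $A=\frac12$, and the Taub-bolt metric with its two orientations if $A=\frac14$ or $A=\frac34$.

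\section{An extremal metric and a first integral}\label{sec_extremal}

From now on $g=s^{-2}g_K$ has moment polytope $P\setminus E$.

\begin{lemma}
The function $s$ is a non-constant affine function of $x$.
\end{lemma}
\begin{proof}
By \eqref{conformal}, $\nabla ds$ is $J$-invariant, so $\grad s=\sum\eta_j(\xi)\partial_j$ is a holomorphic vector field. The $\eta_j$ are then real and holomorphic, hence constant, and $s=\langle x,\eta\rangle+\text{const}$. If $\eta=0$, then $g_K$ is Ricci-flat and $\log\det H$ is affine, contrary to \eqref{finite}.
\end{proof}

Take $\eta$ as the first basis vector of $\ft$ and translate $P$ so that $s=x_1$. Set
$$
F=\log s-\tfrac12\log\det H,\qquad \chi=(\chi_1,\chi_2)=(\partial_1F,\partial_2F).
$$

\begin{lemma}\label{lemma_integral}
There is a constant $\lambda>0$ such that $\scal(g_K)=12\lambda s$ and
$$
\chi_1=\lambda s^2,\qquad d\chi_2=2\lambda s\,dx_2+e^{-2F}d\xi_2.
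$$
Moreover, $s$ vanishes at an endpoint of $E$.
\end{lemma}
\begin{proof}
We have $\partial_js=H_{1j}$, $|ds|^2=H_{11}$ and $\Delta s=\partial_1\log\det H=2H_{11}/s-2\chi_1$. Thus the trace of \eqref{conformal} is $\scal(g_K)=12\chi_1/s$, and \eqref{conformal} itself reads
$$
\partial_j\partial_kF=\frac{2\chi_1}{s}H_{jk}+\frac{H_{11}H_{jk}-H_{1j}H_{1k}}{s^2}.
$$
The last term is $e^{-2F}$ if $j=k=2$, and zero otherwise. For $j=1$ we get $d\chi_1=2\chi_1\,ds/s$, so $\chi_1=\lambda s^2$ for a constant $\lambda$. For $j=2$ we get the formula for $d\chi_2$.

A positive function on $\bbR^2$ which is monotone in $\xi_1$ is not integrable. If $\lambda\le0$, then $\det H=s^2e^{-2F}$ is increasing in $\xi_1$, contrary to \eqref{finite}. So $\lambda>0$. Now $s^{-2}\det H=e^{-2F}$ is decreasing in $\xi_1$, so by \eqref{finite} the function $s^{-2}$ is unbounded. Hence $\min_Ps=0$. This minimum is attained at a vertex, and $s>0$ on $P\setminus E$.
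\end{proof}

We multiply $g$ by a constant so that $\lambda=1$, that is, $s=\scal(g_K)/12$. We orient $\ft$ so that $s(p_0)=0$, translate $P$ so that $p_0=0$, and again choose the basis so that $s=x_1$. Then $c_1=0$ and
\begin{equation}\label{integral}
\chi_1=s^2,\qquad d\chi_2=2s\,dx_2+e^{-2F}d\xi_2.
\end{equation}

\section{Weyl coordinate setup}\label{sec_weyl}

Define functions of $\xi\in\bbR^2$ by
$$
t=\frac1s,\qquad \psi=\frac{x_2}{s},\qquad \rho=te^{-F}=\frac{\sqrt{\det H}}{s^2},\qquad z=x_2-t\chi_2,\qquad w=z+\ii\rho.
$$
Differentiating $z$ with the help of \eqref{integral}, and then multiplying the result by $t$, we find
\begin{equation}\label{dz}
dz=-dx_2-\chi_2\,dt-s\rho^2d\xi_2,\qquad d\psi=z\,dt-t\,dz-\rho^2d\xi_2.
\end{equation}
Let $*$ be the Hodge star of $h=\sum H_{jk}\,d\xi_j\,d\xi_k$ with area form $s^2\rho\,d\xi_2\wedge d\xi_1$. Since $dx_j$ is dual to $\partial_j$,
\begin{equation}\label{star}
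*dx_1=-s^2\rho\,d\xi_2,\quad *dx_2=s^2\rho\,d\xi_1,\qquad\text{and so}\qquad *dt=\rho\,d\xi_2,\quad *d\psi=\rho\,d\phi.
\end{equation}
It follows that
$$
*dz=-s^2\rho\,d\xi_1-\chi_2\rho\,d\xi_2+s\rho\,dt=\rho\,(d\log t-dF)=d\rho,
$$
so $w$ is holomorphic on $(\bbR^2,h)$.

\begin{prop}\label{prop_bij}
The map $w:\bbR^2\to\bbH$ is a diffeomorphism, and $t\le C(1+|w|)$ for some constant $C$.
\end{prop}
\begin{proof}
We have $h(dF,ds)=\chi_1=s^2$ and $F=\log t-\log\rho$. Therefore
\begin{equation}\label{key}
h(d\log\rho,d\log t)=|d\log t|_h^2+s,
\end{equation}
and Cauchy--Schwarz gives $|d\log t|_h<|d\log\rho|_h$. In particular $d\rho$ never vanishes. So $w$ is a local diffeomorphism, and it pulls the hyperbolic metric back to a metric $\gamma=(dz^2+d\rho^2)/\rho^2$ conformal to $h$. In this metric
\begin{equation}\label{lipschitz}
|d\log t|_\gamma<|d\log\rho|_\gamma=1,\qquad |d\xi_2|_\gamma=|dt|_\gamma/\rho<t/\rho.
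\end{equation}

We claim that $\gamma$ is complete. Let $B$ be a $\gamma$-ball of finite radius. By \eqref{lipschitz}, $\log s$ and $\log\rho$ are bounded on $B$, and hence so are $F$ and $\xi_2$. The points $(0,\xi_2)$ with $\xi\in B$ thus lie in a compact set. So there are $\epsilon,C>0$ such that, for every $\xi\in B$, the bounds $s\ge\epsilon$ and $|F|\le C$ hold both at $\xi$ and at $(0,\xi_2)$. As $s$ is monotone in $\xi_1$, we have $\partial_1F=s^2\ge\epsilon^2$ on the segment joining these two points. Hence $\epsilon^2|\xi_1|\le2C$. Thus $B$ is relatively compact in $\bbR^2$, which proves the claim.

A local isometry from a complete surface to a connected surface is a covering map. Since $\bbH$ is simply connected, $w$ is a diffeomorphism.

Finally, $t_\rho>0$ by \eqref{key}. For $R=1+|w|$, the hyperbolic distance from $z+\ii R$ to $\ii$ is at most $1+\log R$. So \eqref{lipschitz} gives $t(w)\le t(z+\ii R)\le eR\,t(\ii)$.
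\end{proof}

We now regard invariant functions as functions on $\bbH$. By \eqref{star}, the forms $\rho^{-1}{*dt}$ and $\rho^{-1}{*d\psi}$ are closed, which means that
$$
Lt=L\psi=0,\qquad\text{where}\quad L=\partial_z^2+\partial_\rho^2-\rho^{-1}\partial_\rho.
$$
Since $\rho\,d\xi_2=*dt=t_z\,d\rho-t_\rho\,dz$, the second equation in \eqref{dz} becomes
\begin{equation}\label{psi}
\psi_z=zt_z+\rho t_\rho-t,\qquad \psi_\rho=zt_\rho-\rho t_z.
\end{equation}

\section{The function $t$}

We first find the boundary values of $t$ and $\psi$.

\begin{lemma}\label{lemma_boundary}
The functions $\chi$ and $w$ extend continuously to $P\setminus E$, with the following properties.
\begin{enumerate}
\item[(a)] Along $E_i\setminus E$ we have $\rho=0$ and
$$
\langle\chi,\nu_i\rangle=-1,\qquad t=m_iz+c_i,\qquad d\psi=-c_i\,dz,\qquad d\chi=2s\,dx.
$$
\item[(b)] For $1\le i<d$ we have $m_{i+1}-m_i=s(p_i)^2>0$.
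\item[(c)] The map $w$ is a homeomorphism from $P\setminus E$ onto $\bbH\cup(-\infty,z_d)$, where $z_d=+\infty$ if and only if $s(p_d)=0$. The points $z_i=z(p_i)$ satisfy $z_1<\dots<z_{d-1}<z_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the chart \eqref{chart}, $F+\log|\zeta_1\zeta_2|$ is smooth. Differentiation along $\nu_i$ is the smooth vector field $|\zeta_1|\,\partial/\partial|\zeta_1|$, which vanishes on $D_i$, and similarly for $\nu_{i+1}$. Hence $\chi$ and $z$ are smooth on $X$, and $\langle\chi,\nu_i\rangle=-1$ on $D_i$. The same chart shows that $\rho^2$ and $\rho^2d\xi_2$ are smooth on $X$ and vanish at the points of each $D_i$.

By \eqref{integral} and the definition of $z$, we have $t\chi=x-(0,z)$. Pairing this with $\nu_i$ on $E_i$ gives $t=m_iz+c_i$. The remaining identities in (a) are \eqref{dz} and \eqref{integral} with the terms in $\rho^2d\xi_2$ dropped. At $p_i$, solving $\langle\chi,\nu_i\rangle=\langle\chi,\nu_{i+1}\rangle=-1$ with the help of \eqref{dets} gives $\chi_1=m_{i+1}-m_i$, which is (b).

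Traverse $E_i$ from $p_{i-1}$ to $p_i$ with velocity $\dot x=(-m_i,n_i)$. By \eqref{dz},
$$
\dot z=t^2(\chi_2\dot x_1-\chi_1\dot x_2)=-t^2\langle\chi,\nu_i\rangle=s^{-2}.
$$
So $z$ increases strictly along $\partial P\setminus E$. As $s$ is affine, $z$ is unbounded at an end of this path exactly when $s$ vanishes there. Together with Proposition \ref{prop_bij}, this shows that $w$ is a continuous bijection onto $\bbH\cup(-\infty,z_d)$. By reflection it extends to a continuous injection of the double of $P\setminus E$ into $\bbC$, which is open by invariance of domain. This proves (c).
\end{proof}

Such boundary values determine a solution of $Lv=0$ of linear growth.

\begin{lemma}\label{lemma_max}
Let $v\in C^0(\overline\bbH)\cap C^2(\bbH)$ satisfy $Lv=0$ and $|v|\le C(1+|w|)$. If a formula $v=b+b'z+\sum b_i|w-z_i|$, with finitely many real $z_i$, holds on $\partial\bbH$, then it holds on $\overline\bbH$.
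\end{lemma}
\begin{proof}
The functions $1$, $z$ and $|w-z_i|$ are annihilated by $L$, so we may assume that $v=0$ on $\partial\bbH$. The function $Q=|w|^{3/2}+2\rho^{3/2}$ satisfies $LQ=\frac34|w|^{-1/2}-\frac32\rho^{-1/2}<0$. For $\epsilon>0$, the function $\pm v-\epsilon Q$ therefore has no interior maximum. It is non-positive on $\partial\bbH$ and outside a compact set, hence everywhere. Let $\epsilon\to0$.
\end{proof}

To apply this to $t$ we need to know that $z_d=+\infty$.

\begin{prop}\label{prop_E}
The function $s$ vanishes along $E$.
\end{prop}
\begin{proof}
Put $m=-m_1$. By \eqref{dets} and \eqref{length},
$$
s=m\,\ell_E+m_E\,\ell_1,\qquad s(p_d)=m_Ec_d.
$$
Here $m>0$, because $s>0$ on $E_1\setminus E$. Suppose that $s(p_d)>0$, so that $m_E>0$ and $z_d<\infty$. Consider
$$
u=t\,\ell_E(x)=n_E+m_E\psi.
$$
It satisfies $0<u\le1/m$, with equality only on $E_1$. When $w$ tends to a point of $[z_d,\infty)$, the point $x$ approaches $E$ by Lemma \ref{lemma_boundary}(c), while $t$ stays bounded by Proposition \ref{prop_bij}. So $u$ extends continuously to $\overline\bbH$, with $u=0$ on $[z_d,\infty)$. Its boundary values are piecewise affine, with slope $u'=-m_Ec_i$ on $E_i$. By the formula in Lemma \ref{lemma_max}, $u_z$ and $u_\rho$ are bounded, and $u_z$ tends to $u'$ at every boundary point other than $z_1,\dots,z_d$.

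In polar coordinates $(r,\vartheta)$ on $\bbH$, the equations \eqref{psi} read
$$
m_E\,\partial_\vartheta t=u_\rho,\qquad m_E\,\partial_r(t/r)=u_z/r^2.
$$
Since $t=-mz=mr$ on $E_1$, the first equation gives $t=mr+O(1)$ as $r\to\infty$. Integrate the second from infinity along a ray, and let $\vartheta\to0$. Dominated convergence gives
$$
\lim_{\vartheta\to0}\frac{t(r,\vartheta)}{r}=m-\frac1{m_E}\int_r^\infty\frac{u'(z)}{z^2}\,dz\qquad\text{for all } r>0.
$$
If $z_d\le0$, the right side is always $m$, which for small $r$ contradicts $t\ge1/\max_Ps$. So $z_d>0$, and letting $r$ increase to $z_d$ yields $1/s(p_d)=mz_d$. The slope of $u$ on $E_d$ is therefore $-m_Ec_d=-1/(mz_d)$.

Continuity of $t$ at $z_i$ gives $c_{i+1}-c_i=-(m_{i+1}-m_i)z_i$. By Lemma \ref{lemma_boundary}(b), $u$ is thus convex on $[0,z_d]$. Since $u(z_d)=0$, it follows that $u(0)\ge1/m$. So the point $w=0$ lies on $E_1\setminus E$. This is absurd, because $t=-mz$ is positive there.
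\end{proof}

\begin{rem}
Condition \eqref{balanced} is needed here. Deleting an invariant fibre from the reversed Eguchi--Hanson space $\mathcal O(2)$ leaves an incomplete metric on $\bbC^2$. Its moment image is a triangle minus a closed edge, and $s$ vanishes at only one end of that edge.
\end{rem}

By Proposition \ref{prop_E}, $\eta$ is a positive multiple of $\nu_E$. Multiplying $g_K$ by a constant $c$ multiplies $x$ by $c$, and $s=\scal(g_K)/12$ by $c^{-1}$, hence $\eta$ by $c^{-2}$. We may therefore scale $g_K$ so that $\eta=\nu_E$. Then $\nu_E=(1,0)$, and \eqref{dets} gives
\begin{equation}\label{slopes}
-1=m_1<m_2<\dots<m_d=1.
\end{equation}

\begin{cor}\label{cor}
With this scaling, put $a_i=\frac12(m_{i+1}-m_i)$ and $A=\frac12c_d$. Then $a_i>0$, $\sum a_i=1$, $A>0$, and
$$
t=A+\sum_{i=1}^{d-1}a_ir_i,\qquad \psi=\sum_{i=1}^{d-1}a_iz_ir_i-Az+\mathrm{const}.
$$
\end{cor}
\begin{proof}
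The first assertions follow from \eqref{slopes} and \eqref{length}. By Lemma \ref{lemma_boundary} and Proposition \ref{prop_E}, $t$ is continuous on $\overline\bbH$, and $t-\sum a_i|z-z_i|$ is constant on $\partial\bbH$. Near $-\infty$ this constant is $c_1-\sum a_iz_i$, and near $+\infty$ it is $c_d+\sum a_iz_i$. As $c_1=0$, it equals $A$. Lemma \ref{lemma_max} and the bound in Proposition \ref{prop_bij} now give $t$. The stated $\psi$ solves \eqref{psi}, which determines $\psi$ up to a constant.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{thm_main}}
Scale both K\"ahler metrics so that $\eta=\nu_E$. Use the same basis of $\ft$ for both, and put $p_0=0$ in both polygons. We show that the normals determine everything else.

For $1\le i<d$, Lemma \ref{lemma_boundary} determines $\chi(p_i)$ and $s(p_i)$. The vertex $p_1$ is the point of the line $\ell_1=0$ with first coordinate $s(p_1)$. Integrating $d\chi=2s\,dx$ along $E_i$ gives
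\begin{equation}\label{edges}
\chi(p_i)-\chi(p_{i-1})=\bigl(s(p_i)+s(p_{i-1})\bigr)(p_i-p_{i-1}),\qquad 1<i<d.
\end{equation}
This determines $p_2,\dots,p_{d-1}$, and hence all the $c_i$. It also determines each $z_i$, which solves $m_iz+c_i=m_{i+1}z+c_{i+1}$.

By Corollary \ref{cor}, the two metrics have the same function $t$ on $\bbH$. They have the same $\psi$ too, since $\psi=n_1$ on $E_1$. So they have the same $x=(1/t,\psi/t)$ and, by \eqref{star}, the same $d\xi$. In other words, $\tilde x(\xi+b)=x(\xi)$ for a constant $b\in\ft$, and therefore $\tilde H(\xi+b)=H(\xi)$. Translation by $b$ is an element $\Psi\in(\bbC^*)^2$. It acts on $X$, commutes with $\bbT^2$, and pulls back one scaled K\"ahler metric to the other.

Undoing the scalings gives $\Psi^*\tilde g_K=\alpha g_K$. By Lemma \ref{lemma_integral}, $g$ is a constant multiple of $g_K/\scal(g_K)^2$, and likewise for $\tilde g$, so $\Psi^*\tilde g=\beta g$. The polygon $\tilde P$ is a translate of $\alpha P$, so $\tilde P=P$ forces $\alpha=1$. If $X\ne\bbC^2$, then $D_2$ is compact, and equality of its two areas also forces $\alpha=1$. In either case $\Psi^*\scal(\tilde g_K)=\scal(g_K)$, and the last assertion follows.\qed

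\subsection{Proof of Theorem \ref{thm_main2}}
The list in Theorem \ref{thmBG} is invariant under scaling, so we may use Corollary \ref{cor}. It says that $t$ has the form \eqref{tBG}. We now compute
$$
g=t^2h+t^2\sum H_{jk}\,d\theta_j\,d\theta_k.
$$
Write $h=\kappa\,(dz^2+d\rho^2)$, so that $H_{jk}=h(dx_j,dx_k)=\kappa^{-1}\nabla x_j\cdot\nabla x_k$. Equation \eqref{key} says that $\kappa=t_\rho/\rho-|\nabla t|^2/t$. Equation \eqref{psi} gives $\nabla t\cdot\nabla\psi=z|\nabla t|^2-tt_z$. With $V$ and $\Theta$ as in \eqref{gBG}, we obtain
$$
t^2\kappa=V|\nabla t|^2,\qquad t^2H_{11}=V^{-1},\qquad \det(t^2H)=\rho^2,
$$
$$
\frac{H_{12}}{H_{11}}=\psi-zt+\frac{t^2t_z}{|\nabla t|^2}=\Theta+\text{const}.
$$
The constant is absorbed by adding a multiple of $\theta_2$ to $\theta_1$. Thus $g$ is the metric \eqref{gBG}. It is smooth on $X$, whose orbit space is $\overline\bbH$, so Theorem \ref{thmBG2} proves the first assertion.

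When $P$ is Delzant we can identify $g$ without Theorem \ref{thmBG2}. The numbers $m_i=\det(\nu_E,\nu_i)$ are then integers, so $d\le3$ by \eqref{slopes}. If $d=2$, then $g$ is the reversed Taub-NUT metric. If $d=3$, then $\nu_2=(-1,0)$, $a_1=a_2=\frac12$, and $s=t=1$ on $E_2$ by Lemma \ref{lemma_boundary}(b). Moreover $\nu_1+\nu_3=n\nu_E$, where $n=n_1+n_3$ is an integer. Lemma \ref{lemma_boundary}(a) gives $\chi_2(p_1)=1+n_1$ and $\chi_2(p_2)=-1-n_3$. Since $dz=-dx_2$ on $E_2$, equation \eqref{edges} yields
$$
z_2-z_1=1+\frac n2,\qquad A=1-\frac{z_2-z_1}{2}=\frac12-\frac n4.
$$
Both numbers are positive, so $A\in\{\frac14,\frac12,\frac34\}$. These are the Taub-bolt and Schwarzschild metrics recorded after Theorem \ref{thmBG2}.\qed

\begin{thebibliography}{OSD}

\bibitem[A]{a}
{\scshape M. Abreu}, \emph{K\"ahler geometry of toric manifolds in symplectic coordinates}, Fields Inst. Commun. {\bf 35} (2003), 1--24.

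\bibitem[ADN]{adn}
{\scshape L. Andersson, M. Dahl, G. Nilsson}, \emph{On the Geroch conjecture for toric gravitational instantons}, arXiv:2610.41875.

\bibitem[AC]{ac}
{\scshape V. Apostolov, D. M. J. Calderbank}, \emph{The CR geometry of weighted extremal K\"ahler and Sasaki metrics}, arXiv:1810.10618.

\bibitem[AL]{al}
{\scshape B. Araneda, J. Lucietti}, \emph{All toric Hermitian ALE gravitational instantons}, arXiv:2510.09291.

\bibitem[BG]{bg}
{\scshape O. Biquard, P. Gauduchon}, \emph{On toric Hermitian ALF gravitational instantons}, Comm. Math. Phys. {\bf 399} (2023), 389--422.

\bibitem[BG2]{bg2}
{\scshape O. Biquard, P. Gauduchon}, \emph{About a family of ALF instantons with conical singularities}, SIGMA {\bf 19} (2023), 079.

\bibitem[CD]{cd}
{\scshape X. Chen, C. Dong}, \emph{Einstein metrics with torus symmetry on $S^4$ and $\bbR^4$}, arXiv:2610.12210.

\bibitem[D]{d}
{\scshape A. Derdzi\'nski}, \emph{Self-dual K\"ahler manifolds and Einstein manifolds of dimension four}, Compositio Math. {\bf 49} (1983), 405--433.

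\bibitem[L]{l}
{\scshape C. LeBrun}, \emph{Einstein metrics on complex surfaces}, Geometry and physics (Aarhus, 1995), Lecture Notes in Pure and Appl. Math. {\bf 184}, 167--176.

\bibitem[Li]{li}
{\scshape M. Li}, \emph{Classification results for Hermitian non-K\"ahler gravitational instantons}, arXiv preprint, 2023.

\bibitem[LS]{ls}
{\scshape M. Li, S. Sun}, \emph{Compact toric Einstein four-manifolds}, arXiv:2610.10425.

\bibitem[OSD]{osd}
{\scshape G. Oliveira, R. Sena-Dias}, \emph{Hermitian, Ricci-flat toric metrics on non-compact surfaces \`a la Biquard-Gauduchon}, arXiv:2407.16843.

\bibitem[S]{s}
{\scshape R. Sena-Dias}, \emph{Uniqueness among scalar-flat K\"ahler metrics on non-compact toric 4-manifolds}, J. Lond. Math. Soc. {\bf 103} (2021), 372--397.

\bibitem[T]{t}
{\scshape P. Tod}, \emph{One-sided type-D Ricci-flat metrics}, arXiv preprint, 2020.

\bibitem[W]{w}
{\scshape B. Weber}, \emph{A classification of scalar-flat toric K\"ahler instantons in dimension 4}, arXiv:2104.00892.

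\end{thebibliography}
\end{document}
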